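\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{problem}{Problem}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm dx}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}\enspace\ignorespaces}
\title{\large\textbf{A Liouville theorem for the quasilinear Lane-Emden system\\ up to the Sobolev exponent}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the Liouville theorem of Serrin and Zou for the $m$-Laplacian to the system
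\[
-\Delta_m u=v^p,\qquad -\Delta_m v=u^q\qquad\text{in }\R^N,\quad 1<m<N.
\]
There is no positive solution if $0<p,q\le m^*-1$, where $m^*=Nm/(N-m)$, unless $p=q=m^*-1$. More generally, there is none if both scaling exponents of the system exceed $(N-m)/m$. Both thresholds are attained by an explicit solution. We assume no symmetry, boundedness or decay. For $m=2$ these statements go back to de Figueiredo-Felmer and Busca-Man\'asevich, who used moving planes and conformal transformations. Here we write an Obata-type identity for one component only, and control its coupling term by a Picone-type identity whose multipliers solve explicit ordinary differential equations. Universal pointwise bounds in arbitrary domains follow.

\smallskip\noindent
\textbf{Keywords:} quasilinear Lane-Emden system, $m$-Laplacian, Liouville theorem, divergence identity, Picone identity.

\smallskip\noindent
\textbf{AMS Subject Classification (2020):} 35J92, 35J47, 35B53, 35B45.
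\end{abstract}

\section{Introduction}

This paper is concerned with the quasilinear Lane-Emden system
\begin{equation}\label{sys}
\begin{cases}
-\Delta_m u=v^p, & x\in\R^N,\\
-\Delta_m v=u^q, & x\in\R^N,
\end{cases}
\end{equation}
where $\Delta_m u=\Div(|\nabla u|^{m-2}\nabla u)$, $1<m<N$ and $p,q>0$. A solution is a pair of nonnegative $C^1$ functions satisfying the equations weakly. It is called a positive entire solution if it is defined on $\R^N$ and $u,v>0$.

For $m\ne2$ the system has no Hamiltonian structure. Existence for the associated boundary value problems is therefore approached through a priori bounds and blow-up, and this requires Liouville theorems for \eqref{sys}; see Cl\'ement, Man\'asevich and Mitidieri~\cite{CMM}. Throughout, we put
\[
\kappa=m-1,\qquad P=m^*-1=\kappa+\frac{m^2}{N-m}.
\]
For $p=q=P$ and a suitable constant $c>0$, system \eqref{sys} has the solution
\begin{equation}\label{bubble}
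u=v=c\,\bigl(1+|x|^{m/\kappa}\bigr)^{-(N-m)/m}.
\end{equation}
This leads to the following question.

\begin{problem}
Let $1<m<N$ and $0<p,q\le P$, with $(p,q)\ne(P,P)$. Is it true that \eqref{sys} has no positive entire solution?
\end{problem}

If $pq>\kappa^2$, the system is invariant under $(u,v)\mapsto(R^\alpha u(R\,\cdot),R^\beta v(R\,\cdot))$, with scaling exponents
\begin{equation}\label{ab}
\alpha=\frac{m(p+\kappa)}{pq-\kappa^2},\qquad
\beta=\frac{m(q+\kappa)}{pq-\kappa^2}.
\end{equation}
They satisfy $p\beta=\kappa\alpha+m$ and $q\alpha=\kappa\beta+m$.

For the single equation $-\Delta_m u=u^p$, nonexistence below the exponent $P$ is due to Gidas and Spruck (1981)~\cite{GS} when $m=2$, and to Serrin and Zou (2002)~\cite{SZ} for all $1<m<N$.

For the system with $m=2$, de Figueiredo and Felmer (1994)~\cite{FF} answered the Problem affirmatively. Busca and Man\'asevich (2002)~\cite{BM} extended nonexistence to $\min\{\alpha,\beta\}\ge(N-2)/2$, apart from the pair $(P,P)$. Souplet (2009)~\cite{Sou} reached the whole region below the Sobolev hyperbola for $N=4$. K.~Li, M.~Li and Wei~\cite{LLW} and Lu and Zhang~\cite{LZ} obtained further regions by vector field methods. The Lane-Emden conjecture has now been proved in every dimension in the preprint~\cite{OAI}; see also~\cite{Rel}. These arguments rely on the linearity of the Laplacian, through the Kelvin and Emden-Fowler transforms, Newton potentials, the Rellich identity or the completion of squares.

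Much less is known for $m\ne2$. Radial solutions were studied by Cl\'ement, Man\'asevich and Mitidieri~\cite{CMM} and by Bidaut-V\'eron and Giacomini~\cite{BG}. Without symmetry, nonexistence is known when $pq\le\kappa^2$, and when
\begin{equation}\label{serrin}
\max\{\alpha,\beta\}\ge\frac{N-m}{m-1}.
\end{equation}
This is the range in which positive supersolutions already fail to exist; see Bidaut-V\'eron and Pohozaev~\cite{BP}, Armstrong and Sirakov~\cite{AS}, and D'Ambrosio and Mitidieri~\cite{DM}. A priori estimates for related systems are given in \cite{ACM,Zou}. To our knowledge, for $m\ne2$ and $p\ne q$ no Liouville theorem for general solutions of \eqref{sys} has been available beyond \eqref{serrin}.

Our main result is the following.

\begin{theorem}\label{main}
Let $1<m<N$, $p,q>0$ and $pq>(m-1)^2$. If
\begin{equation}\label{cond}
\min\{\alpha,\beta\}>\frac{N-m}{m},
\end{equation}
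then \eqref{sys} has no positive entire solution.
\end{theorem}

It answers the Problem for every $m$ and $N$.

\begin{corollary}\label{square}
Let $1<m<N$ and $0<p,q\le m^*-1$. Then \eqref{sys} has a positive entire solution if and only if $p=q=m^*-1$.
\end{corollary}

We also obtain a universal bound for local solutions.

\begin{theorem}\label{univ}
Under the assumptions of Theorem~\ref{main}, there is $C=C(N,m,p,q)$ with the following property. Every solution of the equations \eqref{sys} in a domain $\Omega\ne\R^N$ satisfies
\[
u(x)\le C\dist(x,\partial\Omega)^{-\alpha},\qquad
v(x)\le C\dist(x,\partial\Omega)^{-\beta},\qquad x\in\Omega.
\]
\end{theorem}

\begin{remark}
The solution \eqref{bubble} has $\alpha=\beta=(N-m)/m$, so the constant in \eqref{cond} cannot be lowered. As an example, take $m=3$, $N=6$ and $p=P=5$. Then \eqref{serrin} requires $q\le18/5$, whereas Corollary~\ref{square} covers all $q<5$. We do not treat the case $\min\{\alpha,\beta\}\le(N-m)/m$, and we do not determine the exact existence threshold away from the diagonal $p=q$.
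\end{remark}

\step{Outline of the proof of Theorem~\ref{main}.}
It is enough to consider bounded solutions with $\alpha>\beta$. Up to constant factors, we write $v=w^{-\beta}$ and $u=w^{-\alpha}e^{\alpha z}$. A comparison argument gives $z\ge0$.

The function $w$ solves an equation that would be critical in the dimension $d=m(\beta+1)$, with a variable coefficient $e^{\theta z}$. Condition \eqref{cond} says that $d>N$. Hence the Obata-type identity for $w$ has a positive principal part, and only one term, linear in $\nabla z$, has no sign. The main step is to dominate this term by the divergence of
\[
w^{-(m\beta+1)}\bigl(\chi(z)|b|^{m-2}b-\psi(z)|a|^{m-2}a\bigr),
\qquad b=\nabla\log w,\quad a=b-\nabla z,
\]
for suitable functions $\chi,\psi$. A cutoff argument then gives a contradiction.

Joining an Obata-type field and a Picone-type term in one divergence inequality is the technique of \cite{LLW,LZ} for $m=2$. In \cite{LZ}, each component carries an Obata field, the weights are powers, and the Picone term is a square. For $m\ne2$ the two mixed products $|a|^{m-2}a\cdot b$ and $|b|^{m-2}b\cdot a$ are different, and no square can be completed. The new points here are the use of a single Obata field and the construction of the sign-changing multipliers $\chi,\psi$.

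\step{Organization of the paper.}
Section~\ref{s2} contains the reductions and the comparison of the components. The divergence inequality is established in Section~\ref{s3}, with the identities in Subsection~\ref{s31} and the multipliers in Subsection~\ref{s32}. Section~\ref{s4} gives the cutoff estimate and the proofs of the three results.

\section{Reduction of the problem}\label{s2}

We write $A(\xi)=|\xi|^{m-2}\xi$, with $A(0)=0$. The letters $c,C$ denote positive constants that may change from line to line.

\subsection{Known results}

Besides the weak comparison principle for $\Delta_m$, we use four facts.

\begin{proposition}\label{known}
Let $1<m<N$, and let $f\in C^1(\Omega)$ solve $-\Delta_m f=\varphi$ weakly in a domain $\Omega\subset\R^N$, with $\varphi\in L^\infty_{\rm loc}(\Omega)$.
\begin{enumerate}
\item[\rm(i)] {\rm(DiBenedetto \cite{DiB}, Tolksdorf \cite{Tol})} If $\Omega=B_2$ and $|f|,|\varphi|\le K$, then $\|f\|_{C^{1,\epsilon}(B_1)}\le C$, where $\epsilon>0$ and $C$ depend only on $N,m,K$.
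\item[\rm(ii)] {\rm(V\'azquez \cite{Vaz})} If $f,\varphi\ge0$, then $f>0$ or $f\equiv0$.
\item[\rm(iii)] {\rm(Cianchi-Maz'ya \cite[Theorem 2.1]{CM}; see also \cite[Theorem 1.1]{ACF})} The field $A(\nabla f)$ belongs to $W^{1,2}_{\rm loc}(\Omega)$.
\item[\rm(iv)] {\rm(Serrin-Zou \cite{SZ})} If $\Omega=\R^N$, $f\ge0$ and $\varphi=f^p$ with $\kappa<p<P$, then $f\equiv0$.
\end{enumerate}
\end{proposition}

By (ii), a solution of \eqref{sys} in a domain is either $(0,0)$ or positive. The next lemma is known \cite{BP,AS}. We include its proof, which also supplies a lower bound needed later.

\begin{lemma}\label{elem}
Let $(u,v)$ be a positive entire solution, and put $\gamma_0=(N-m)/\kappa$. Then $pq>\kappa^2$ and $\max\{\alpha,\beta\}\le\gamma_0$. Moreover, there is $c>0$ such that
\begin{equation}\label{lower}
u,v\ge cR^{-\gamma_0}\quad\text{in }B_R,\qquad R\ge1.
\end{equation}
\end{lemma}

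\begin{proof}
Let $\mu_u(R)$ and $\mu_v(R)$ be the minima of $u$ and $v$ on $\overline B_R$. The function $|x|^{-\gamma_0}$ is $m$-harmonic away from the origin. Comparing $u$ with a multiple of $|x|^{-\gamma_0}-T^{-\gamma_0}$ on $B_T\setminus\overline B_R$, and letting $T\to\infty$, gives
\[
u(x)\ge\mu_u(R)(R/|x|)^{\gamma_0}\qquad\text{for }|x|\ge R.
\]
The same holds for $v$. This proves \eqref{lower}, and also $\mu_v(2R)\ge c\mu_v(R)$.

The $m$-Laplacian of $(2R)^{m/\kappa}-|x|^{m/\kappa}$ is a negative constant independent of $R$. Comparison in $B_{2R}$ therefore yields
\[
\mu_u(R)^\kappa\ge cR^m\mu_v(2R)^p\ge cR^m\mu_v(R)^p,
\]
and in the same way $\mu_v(R)^\kappa\ge cR^m\mu_u(R)^q$. Hence
\[
\mu_u(R)^{pq-\kappa^2}\le CR^{-m(p+\kappa)}.
\]
Since $\mu_u(R)\le u(0)$, this forces $pq>\kappa^2$. Then $\mu_u(R)\le CR^{-\alpha}$, and \eqref{lower} gives $\alpha\le\gamma_0$. By symmetry, $\beta\le\gamma_0$.
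\end{proof}

\subsection{Reduction to bounded solutions}

The following is the doubling argument of Pol\'a\v cik, Quittner and Souplet~\cite{PQS}.

\begin{proposition}\label{doubling}
Let $pq>\kappa^2$, and suppose that \eqref{sys} has no bounded positive entire solution. Then the bounds of Theorem~\ref{univ} hold, and \eqref{sys} has no positive entire solution.
\end{proposition}

\begin{proof}
Suppose the bounds fail. Then there are solutions $(u_k,v_k)$, defined near closed balls $\overline B_{r_k}(x_k)$, such that $M_k=u_k^{1/\alpha}+v_k^{1/\beta}$ satisfies $r_kM_k(x_k)\to\infty$. Let $y_k$ maximize $(r_k-|y-x_k|)M_k(y)$ on the ball, and put $s_k=(r_k-|y_k-x_k|)/2$. Then
\[
M_k\le2M_k(y_k)\ \text{ in }B_{s_k}(y_k),\qquad s_kM_k(y_k)\to\infty.
\]
With $t_k=1/M_k(y_k)$, the pairs $(t_k^\alpha u_k(y_k+t_kx),\,t_k^\beta v_k(y_k+t_kx))$ are uniformly bounded solutions on balls exhausting $\R^N$. By Proposition~\ref{known}(i), a subsequence converges in $C^1_{\rm loc}$ to a bounded entire solution with $u(0)^{1/\alpha}+v(0)^{1/\beta}=1$. This solution is positive, which is a contradiction.

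For an entire solution, apply the bounds in $B_R(x)$ and let $R\to\infty$.
\end{proof}

\subsection{Comparison of the components}

From now on, $(u,v)$ is a bounded positive entire solution. After exchanging the components, we may assume $\alpha\ge\beta$. Since $pq\ne\kappa^2$, there are unique $k_1,k_2>0$ with $k_2^p=(\alpha k_1)^\kappa$ and $k_1^q=(\beta k_2)^\kappa$. Define $C^1$ functions $w>0$ and $z$ by
\[
v=k_2w^{-\beta},\qquad u=k_1w^{-\alpha}e^{\alpha z},
\]
and set
\begin{equation}\label{def}
\begin{gathered}
b=\nabla\log w,\qquad a=b-\nabla z,\\
\theta=q\alpha=\kappa\beta+m,\qquad\Theta=\theta+\kappa\alpha,\qquad F=w^{-m}e^{\theta z}.
\end{gathered}
\end{equation}
We have $\nabla u=-\alpha ua$ and $\nabla v=-\beta vb$. Also $u^q=(\beta v)^\kappa F$ and $v^p=(\alpha u)^\kappa e^{-\Theta z}F$. Thus \eqref{sys} becomes
\begin{equation}\label{log}
\Div A(a)=\kappa\alpha|a|^m+e^{-\Theta z}F,\qquad
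\Div A(b)=\kappa\beta|b|^m+F.
\end{equation}
For $m=2$, the next lemma is the comparison inequality used by Souplet~\cite{Sou}.

\begin{lemma}\label{comp}
We have $z\ge0$ in $\R^N$.
\end{lemma}

\begin{proof}
Put $\tilde v=k_1w^{-\alpha}=ue^{-\alpha z}$, a constant multiple of $v^{\alpha/\beta}$. By Proposition~\ref{known}(i) and $\alpha\ge\beta$, the functions $u,\tilde v$ and their gradients are bounded. From \eqref{log},
\[
-\Delta_m\tilde v=(\alpha\tilde v)^\kappa\bigl(\Div A(b)-\kappa\alpha|b|^m\bigr)
\le(\alpha\tilde v)^\kappa F=v^p(u/\tilde v)^q.
\]
Fix $\delta>0$ and let $\phi=(\tilde v-u-\delta)_+$. Where $\phi>0$, we have $\tilde v>\delta$ and $u/\tilde v<1-\delta/\sup\tilde v$. On this set, therefore,
\[
\Delta_m\tilde v-\Delta_mu\ge v^p\bigl(1-(u/\tilde v)^q\bigr)\ge c_\delta>0.
\]
Test with $\phi e^{-\epsilon|x|}$, which is admissible because all the quantities involved are bounded. The monotonicity of $A$ gives
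\[
c_\delta\int\phi e^{-\epsilon|x|}\dd
\le\epsilon\int|A(\nabla\tilde v)-A(\nabla u)|\,\phi e^{-\epsilon|x|}\dd
\le C\epsilon\int\phi e^{-\epsilon|x|}\dd,
\]
with $C$ independent of $\epsilon$. For small $\epsilon$ this forces $\phi\equiv0$. Letting $\delta\to0$, we obtain $\tilde v\le u$.
\end{proof}

If $\alpha=\beta$, then $p=q$ and $\tilde v=v$, so the lemma and symmetry give $u=v$. In this case \eqref{cond} reads $p<P$, and Proposition~\ref{known}(iv) applies. In view of Lemma~\ref{elem}, it remains to exclude bounded positive solutions when
\begin{equation}\label{range}
\frac{N-m}{m}<\beta<\alpha\le\frac{N-m}{\kappa}.
\end{equation}

\section{A divergence inequality}\label{s3}

In this section we assume \eqref{range} and keep the notation \eqref{def}. Set
\[
d=m(\beta+1),\qquad L=m\beta+1,\qquad\tau=\beta+1,\qquad\sigma=L-\kappa\alpha.
\]
Then
\begin{equation}\label{rel}
d>N,\qquad1<\sigma<\tau,\qquad d=m\tau=L+\kappa=\theta+\beta,\qquad L-\tau=\kappa\beta.
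\end{equation}
Let $X=A(\nabla w)=w^\kappa A(b)$. By \eqref{log},
\begin{equation}\label{Pi}
\Pi:=\Div X=w^\kappa\bigl(\kappa\tau|b|^m+F\bigr)
=\frac1w\Bigl(\frac{\kappa d}{m}|\nabla w|^m+e^{\theta z}\Bigr).
\end{equation}
Proposition~\ref{known}(iii) shows that the continuous field $X$ belongs to $W^{1,2}_{\rm loc}$. We write $\nabla X=(\partial_jX_i)_{i,j}$ and $S=w^{-\kappa}|\nabla X|$. Since $\Pi=\tr\nabla X$,
\begin{equation}\label{S}
|b|^m+F\le CS.
\end{equation}

\begin{proposition}[Divergence inequality]\label{div}
There are a field $J\in L^2_{\rm loc}(\R^N;\R^N)$ and a function $h=h(z)$, with $0\le h\le e^{Lz}$, such that $\Div J\ge c\,\mathcal E$ in distributions, where
\begin{equation}\label{E}
\mathcal E=w^{m-L}\bigl(S^2+F|a|^m\bigr)+w^{-L}h\,\bigl(F+|a|^m+|b|^m\bigr).
\end{equation}
Moreover,
\begin{equation}\label{J}
|J|\le Cw^{m-L}\bigl(S^{2-1/m}+F|a|^\kappa\bigr)+Cw^{-L}h\,\bigl(|a|^\kappa+|b|^\kappa\bigr).
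\end{equation}
\end{proposition}

The field $J$ is the sum of two fields. We first compute their divergences and then choose the multipliers in the second one.

\subsection{Divergence identities}\label{s31}

For a constant coefficient and $d=N$, the following identity is that of Serrin and Zou~\cite{SZ}, in the form used by Ciraolo, Figalli and Roncoroni~\cite{CFR}.

\begin{lemma}[Obata-type identity]\label{obata}
The field
\[
V=\frac{d}{\theta(d-1)}\,w^{1-d}\Bigl((\nabla X)X-\frac\Pi dX\Bigr)
\]
satisfies $|V|\le Cw^{m-L}S|b|^\kappa$ and
\begin{equation}\label{V}
\Div V\ge c\,w^{m-L}S^2+w^{-L}e^{\theta z}A(b)\cdot(b-a).
\end{equation}
\end{lemma}

\begin{proof}
\step{Step 1: The identity.}
Every $W^{1,2}_{\rm loc}$ field satisfies
\[
\Div\bigl((\nabla X)X-(\Div X)X\bigr)=\tr\bigl((\nabla X)^2\bigr)-(\Div X)^2
\]
in distributions, as one sees by mollification. Next, $|\nabla w|^m=|X|^{m/\kappa}$ is a $C^1$ function of $X$. The chain rule gives
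\[
X\cdot\nabla|\nabla w|^m=\frac m\kappa\,\nabla w\cdot(\nabla X)X.
\]
Hence $\Pi\in W^{1,2}_{\rm loc}$, and differentiating $w\Pi$ in \eqref{Pi} gives
\begin{equation}\label{dPi}
wX\cdot\nabla\Pi=d\,\nabla w\cdot\Bigl((\nabla X)X-\frac\Pi dX\Bigr)+X\cdot\nabla e^{\theta z}.
\end{equation}
Since $\Div(\Pi X)=\Pi^2+X\cdot\nabla\Pi$, we also have
\[
\Div\Bigl((\nabla X)X-\frac\Pi dX\Bigr)
=\tr\bigl((\nabla X)^2\bigr)-\frac{\Pi^2}{d}+\frac{d-1}{d}\,X\cdot\nabla\Pi.
\]
Insert \eqref{dPi} here. The contribution of its first term cancels the derivative of the weight $w^{1-d}$ in $V$, and we obtain
\begin{equation}\label{exact}
\Div V=\frac{d\,w^{1-d}}{\theta(d-1)}\Bigl(\tr\bigl((\nabla X)^2\bigr)-\frac{\Pi^2}{d}\Bigr)
+w^{-d}e^{\theta z}X\cdot\nabla z.
\end{equation}
Because $d-\kappa=L$, the last term is the last term of \eqref{V}.

\step{Step 2: Positivity of the principal part.}
On $\{X=0\}$ we have $\nabla X=0$ almost everywhere. On the open set $\{X\ne0\}$, the function $w$ is locally in $W^{2,2}$, and
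\[
\nabla X=HD^2w,\qquad
H=|\nabla w|^{m-2}\Bigl(I+(m-2)\frac{\nabla w\otimes\nabla w}{|\nabla w|^2}\Bigr).
\]
The matrix $H$ is positive definite, and the ratios of its eigenvalues depend only on $m$. Put $\Sigma=H^{1/2}D^2w\,H^{1/2}$. This matrix is symmetric and $\nabla X=H^{1/2}\Sigma H^{-1/2}$. It follows that
\[
\tr\bigl((\nabla X)^2\bigr)=|\Sigma|^2,\qquad\Pi^2\le N|\Sigma|^2,\qquad|\nabla X|\le C|\Sigma|.
\]
Since $d>N$,
\[
\tr\bigl((\nabla X)^2\bigr)-\frac{\Pi^2}{d}\ge\Bigl(1-\frac Nd\Bigr)|\Sigma|^2\ge c|\nabla X|^2.
\]
Finally, $1-d+2\kappa=m-L$. This gives both \eqref{V} and the bound for $|V|$.
\end{proof}

The second field is of Picone type; compare \cite{AH}. Write $g(z)=e^{\theta z}$. Let $\chi,\psi$ be continuous, piecewise $C^1$ functions on $[0,\infty)$, with derivatives taken from the right. Put
\[
c_u=\psi'-L\psi,\qquad c_v=\chi'+g,
\]
and, for vectors $a,b\in\R^N$,
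\begin{equation}\label{Q}
\mathcal Q=c_v\,A(b)\cdot(b-a)+c_u\,A(a)\cdot(a-b)+\sigma\psi|a|^m-\tau\chi|b|^m.
\end{equation}

\begin{lemma}[Picone-type identity]\label{picone}
The field $U=w^{-L}\bigl(\chi(z)A(b)-\psi(z)A(a)\bigr)$ satisfies
\[
\Div U+w^{-L}g\,A(b)\cdot(b-a)=w^{-L}\bigl[(\chi-e^{-\Theta z}\psi)F+\mathcal Q\bigr].
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{comp}, the functions $\chi(z)$ and $\psi(z)$ are well defined and locally Lipschitz. The chain rule holds almost everywhere, because $\nabla z=0$ almost everywhere on each level set of $z$. Using \eqref{log}, $\nabla\log w=b$ and $\nabla z=b-a$, we find
\begin{align*}
w^L\Div\bigl(w^{-L}\chi A(b)\bigr)&=\chi\bigl(F-\tau|b|^m\bigr)+\chi'A(b)\cdot(b-a),\\
w^L\Div\bigl(w^{-L}\psi A(a)\bigr)&=\psi\bigl(e^{-\Theta z}F-\sigma|a|^m\bigr)+(\psi'-L\psi)A(a)\cdot(b-a).
\end{align*}
Subtract the second line from the first.
\end{proof}

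\subsection{Choice of the multipliers}\label{s32}

By Young's inequality,
\[
\mathcal B(a,b):=\frac1m|a|^m+\frac\kappa m|b|^m-A(b)\cdot a\ge0.
\]
Since $A(b)\cdot(b-a)=\mathcal B(a,b)+\frac1m(|b|^m-|a|^m)$, formula \eqref{Q} can be rewritten as
\[
\mathcal Q=c_v\mathcal B(a,b)+c_u\mathcal B(b,a)
+\Bigl(\sigma\psi-\frac{c_v-c_u}{m}\Bigr)|a|^m
+\Bigl(\frac{c_v-c_u}{m}-\tau\chi\Bigr)|b|^m.
\]
Consequently, $(\chi-e^{-\Theta z}\psi)F+\mathcal Q\ge g\,\mathcal B(a,b)$ at every $z$ where
\begin{equation}\label{crit}
\psi\le e^{\Theta z}\chi,\qquad c_u\ge0,\qquad c_v\ge g,\qquad
m\tau\chi\le c_v-c_u\le m\sigma\psi.
\end{equation}

\begin{lemma}\label{mult}
There are continuous, piecewise $C^1$ functions $\chi,\psi$ on $[0,\infty)$, and a function $h$ with $0\le h\le e^{Lz}$, such that $|\chi|+|\psi|\le C(g+h)$ and
\begin{equation}\label{goal}
(\chi-e^{-\Theta z}\psi)F+\mathcal Q\ge g\,\mathcal B(a,b)+c\,h\bigl(F+|a|^m+|b|^m\bigr)
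\end{equation}
for all $z\ge0$, $F\ge0$ and $a,b\in\R^N$.
\end{lemma}

\begin{proof}
We verify \eqref{crit} and take $h=0$ everywhere, except on one half-line, which is treated in Step~6.

\step{Step 1: A basic pair.}
Put $\rho_0=\tau/\sigma>1$, and define $z_1>0$ by $e^{\Theta z_1}=\rho_0$. The \emph{basic pair} is given by
\begin{equation}\label{basic}
\psi=\rho_0\chi,\qquad(\rho_0-1)(\chi'-L\chi)=g-\kappa\chi,\qquad\chi(z_1)=0.
\end{equation}
By variation of constants, $\chi$ has the sign of $z-z_1$. Hence
\[
e^{\Theta z}\chi-\psi=(e^{\Theta z}-\rho_0)\chi\ge0.
\]
Furthermore, $c_u=\rho_0(\chi'-L\chi)$, and by \eqref{rel},
\[
c_v-c_u=L\chi+g-(\rho_0-1)(\chi'-L\chi)=(L+\kappa)\chi=m\tau\chi=m\sigma\psi.
\]
Thus the basic pair satisfies \eqref{crit} wherever $\chi'\ge0$ and $\chi'\ge L\chi$.

\step{Step 2: The interval $[0,z_1]$.}
Let $\gamma=L-m\sigma$. If $\gamma\le0$, we use the basic pair. Its equation can be written as
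\[
(\rho_0-1)\chi'=g+\rho_0\gamma\chi.
\]
Since $\chi\le0$ on $[0,z_1]$, we get $\chi'>0\ge L\chi$, and \eqref{crit} holds.

If $\gamma>0$, we set instead
\[
\chi(z)=-\frac1{\rho_0-1}\int_z^{z_1}g(t)\,\mathrm dt,\qquad
\psi(z)=-\frac{\rho_0}{\rho_0-1}\int_z^{z_1}e^{\gamma(z-t)}g(t)\,\mathrm dt.
\]
Then
\[
c_v=\frac{\rho_0}{\rho_0-1}\,g\ge g,\qquad c_u=c_v-m\sigma\psi\ge0.
\]
We have $\Theta-\gamma=\theta+\kappa\sigma>0$. For $z\le t\le z_1$ this gives
\[
e^{\Theta z}=\rho_0e^{\Theta(z-z_1)}\le\rho_0e^{\gamma(z-t)}\le\rho_0.
\]
Integrating against $g(t)$, we obtain $\rho_0\chi\le\psi\le e^{\Theta z}\chi$. So $c_v-c_u=m\sigma\psi\ge m\tau\chi$, and \eqref{crit} holds again.

In both cases $\chi(z_1)=\psi(z_1)=0$. To the right of $z_1$ we start with the basic pair. There $\chi>0$, so \eqref{crit} holds as long as $\kappa\chi\le g$.

\step{Step 3: The case $\beta\le\kappa$.}
Here $\theta-L=\kappa-\beta\ge0$. For the basic pair, the function $D=g-\kappa\chi$ satisfies
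\[
D'=(\theta-L)g+\Bigl(L-\frac\kappa{\rho_0-1}\Bigr)D,\qquad D(z_1)>0.
\]
Hence $D>0$ on $[z_1,\infty)$. We keep the basic pair on this whole half-line. Since $0\le\chi\le g/\kappa$ there, the lemma follows with $h\equiv0$.

\step{Step 4: The case $\beta>\kappa$, second interval.}
Now $\theta<L$. Put $j=g/\chi$ and $\Lambda=\min\{\beta,m\}>\kappa$. For the basic pair, $j\to+\infty$ as $z\downarrow z_1$. As long as $j\ge\kappa$, we have $\chi'\ge L\chi$, and so $(\log j)'\le\theta-L<0$. There is therefore a first point $z_2>z_1$ at which $j=\Lambda$. We use the basic pair on $[z_1,z_2]$.

\step{Step 5: The case $\beta>\kappa$, third interval.}
Continue $\chi,\psi$ beyond $z_2$ by
\[
\psi'=L\psi,\qquad\chi'=m\tau\chi-g.
\]
Then $c_u=0$ and $c_v=m\tau\chi$. With $\rho=\psi/\chi$, the relations \eqref{rel} give
\begin{equation}\label{jrho}
j'=-j(\beta-j),\qquad(\log\rho)'=j-\kappa.
\end{equation}
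In particular $j$ stays in $(0,\Lambda]$, so $\chi$ stays positive and $c_v=m\tau g/j\ge g$.

As long as $j\ge\kappa$, we have $0\le(\log\rho)'\le1<\Theta$. Since $\rho(z_2)=\rho_0<e^{\Theta z_2}$, it follows that
\begin{equation}\label{rho}
\rho_0\le\rho<e^{\Theta z}.
\end{equation}
Thus \eqref{crit} holds as long as $j\ge\kappa$.

We claim that there is $z_3>z_2$ such that $j\ge\kappa$ on $[z_2,z_3]$ and $\rho_1:=\rho(z_3)$ satisfies
\begin{equation}\label{gain}
\log\frac{\rho_1}{\rho_0}\ge\frac1{2m\beta}.
\end{equation}
If $\beta\le m$, then $j\equiv\beta>\kappa$, and any large $z_3$ will do. If $\beta>m$, then $j$ decreases from $m$ towards $0$, and we let $z_3$ be the point where $j=\kappa$. By \eqref{jrho},
\[
\log\frac{\rho_1}{\rho_0}=\int_\kappa^m\frac{j-\kappa}{j(\beta-j)}\,\mathrm dj
\ge\frac1{m\beta}\int_\kappa^m(j-\kappa)\,\mathrm dj=\frac1{2m\beta}.
\]
This proves the claim. On the other hand, since $\kappa<\beta$,
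\[
m\log\Bigl(1+\frac1{m\beta}\Bigr)-\log\Bigl(1+\frac1\beta\Bigr)
=\int_0^{1/\beta}\frac{\kappa s\,\mathrm ds}{(m+s)(1+s)}
\le\frac\kappa{2m\beta^2}<\frac1{2m\beta}.
\]
Combining this with \eqref{gain} and $\sigma\rho_0=\beta+1$, we obtain
\begin{equation}\label{big}
\sigma\rho_1>\beta\Bigl(1+\frac1{m\beta}\Bigr)^m=\frac{L^m}{m^m\beta^\kappa}.
\end{equation}

\step{Step 6: The case $\beta>\kappa$, final half-line.}
On $[z_3,\infty)$, continue $\chi,\psi$ by
\[
\psi=\rho_1\chi,\qquad(\rho_1-1)(\chi'-L\chi)=g,
\]
and set $h=e^{Lz}$. Since $\theta<L$, the positive function $e^{-Lz}\chi$ is increasing and bounded. So $\chi$ and $\psi$ are comparable to $h$. We have
\[
c_u=\frac{\rho_1}{\rho_1-1}\,g\ge g,\qquad c_v=c_u+L\chi.
\]
Using $L-\tau=\kappa\beta$, formula \eqref{Q} becomes
\[
\mathcal Q=c_u\bigl(\mathcal B(a,b)+\mathcal B(b,a)\bigr)
+\chi\bigl(\kappa\beta|b|^m-LA(b)\cdot a+\sigma\rho_1|a|^m\bigr).
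\]
Young's inequality gives
\[
L|b|^\kappa|a|\le\kappa\beta|b|^m+\frac{L^m}{m^m\beta^\kappa}|a|^m.
\]
By \eqref{big}, the factor multiplying $\chi$ is therefore positive for $(a,b)\ne(0,0)$. By homogeneity it is at least $c(|a|^m+|b|^m)$. Finally, \eqref{rho} gives
\[
\chi-e^{-\Theta z}\psi\ge\bigl(1-\rho_1e^{-\Theta z_3}\bigr)\chi\ge c\,h.
\]
This proves \eqref{goal} on $[z_3,\infty)$.
\end{proof}

\begin{proof}[\normalfont\bfseries Proof of Proposition~\ref{div}]
Take $\chi,\psi,h$ from Lemma~\ref{mult}, and let $J=V+U$. Note that $w^{-L}g=w^{m-L}F$. Lemmas~\ref{obata} and~\ref{picone} give
\[
\Div J\ge c\,w^{m-L}S^2+w^{m-L}F\,\mathcal B(a,b)+c\,w^{-L}h\bigl(F+|a|^m+|b|^m\bigr).
\]
By Young's inequality, $|a|^m\le C(\mathcal B(a,b)+|b|^m)$. With \eqref{S}, this yields
\[
F|a|^m\le C\bigl(F\mathcal B(a,b)+S^2\bigr).
\]
Hence $\Div J\ge c\,\mathcal E$. The bound \eqref{J} follows from the bound for $|V|$, from $|\chi|+|\psi|\le C(g+h)$, and from $(S+F)|b|^\kappa\le CS^{2-1/m}$.
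\end{proof}

\section{Local estimates and proof of Theorem~\ref{main}}\label{s4}

We keep the setting of Section~\ref{s3}. Constants may depend on the solution, but not on the radius $R$.

\begin{proposition}\label{local}
Let $\nu=\min\{d+1-N,\gamma_0\}>0$. Then
\[
\int_{B_R}\mathcal E\dd\le CR^{-\nu}\qquad\text{for all }R\ge1.
\]
\end{proposition}

\subsection{The cutoff estimate}

Choose $\eta\in C_c^\infty(B_{2R})$ with $0\le\eta\le1$, $\eta=1$ on $B_R$ and $|\nabla\eta|\le2/R$. Put $\ell=d+2m$ and $\lambda=1/(R\eta)$. All integrals below are taken over $\{\eta>0\}$. Since $\mathcal E\in L^1_{\rm loc}$, testing $\Div J\ge c\,\mathcal E$ with $\eta^\ell$ gives
\[
\int\eta^\ell\mathcal E\dd\le C\int\eta^\ell\lambda|J|\dd.
\]
For every $\epsilon>0$, Young's inequality and \eqref{S} yield
\begin{align*}
\lambda S^{2-1/m}&\le\epsilon S^2+C_\epsilon\lambda^{2m},\\
\lambda F|a|^\kappa&\le\epsilon F|a|^m+\epsilon S^2+C_\epsilon\lambda^{2m},\\
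\lambda\bigl(|a|^\kappa+|b|^\kappa\bigr)&\le\epsilon\bigl(|a|^m+|b|^m\bigr)+C_\epsilon\lambda^m.
\end{align*}
Using \eqref{J} and taking $\epsilon$ small, we arrive at
\begin{equation}\label{cut}
\int\eta^\ell\mathcal E\dd\le C\int\eta^\ell(T_1+T_2)\dd,\qquad
T_1=\lambda^{2m}w^{m-L},\quad T_2=\lambda^mw^{-L}h.
\end{equation}

\subsection{The lower-order terms}

\begin{proof}[\normalfont\bfseries Proof of Proposition~\ref{local}]
Let $0<\delta<1$. At points where $\lambda^m\le\delta F$, formulas \eqref{S} and \eqref{E} give $T_1+T_2\le C\delta\mathcal E$. We fix $\delta$ so small that this part is absorbed by the left-hand side of \eqref{cut}.

At the remaining points, $z\ge0$ and $\theta\ge m$ give
\[
w^{-1}\le w^{-1}e^z\le F^{1/m}\le C\lambda.
\]
Since $h\le e^{Lz}$ and $m+L=d+1$, we get $T_2\le C\lambda^{d+1}$. If $L\ge m$, then also $T_1\le C\lambda^{d+1}$. Because $\ell\ge d+1$,
\[
\int\eta^\ell\lambda^{d+1}\dd\le CR^{N-d-1}.
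\]

It remains to estimate $T_1$ when $L<m$. By \eqref{lower}, $w\le CR^{\gamma_0/\beta}$ in $B_{2R}$. Since $\ell\ge2m$,
\[
\int\eta^\ell T_1\dd\le CR^{N-2m+(m-L)\gamma_0/\beta}.
\]
Now $m-L=\kappa-m\beta$, $\kappa\gamma_0=N-m$ and $(N-m)/\beta<m$. The exponent is therefore
\[
N-2m+\frac{N-m}{\beta}-m\gamma_0<N-m-m\gamma_0=-\gamma_0.
\]
This proves the proposition.
\end{proof}

\subsection{Nonexistence}

\begin{proof}[\normalfont\bfseries Proof of Theorems~\ref{main} and~\ref{univ}]
By Proposition~\ref{doubling}, it suffices to exclude bounded positive entire solutions. By Section~\ref{s2}, we may assume \eqref{range}. If such a solution existed, letting $R\to\infty$ in Proposition~\ref{local} would give $\mathcal E=0$ almost everywhere. But \eqref{S} and \eqref{E} show that $\mathcal E\ge c\,w^{m-L}F^2>0$.
\end{proof}

\begin{proof}[\normalfont\bfseries Proof of Corollary~\ref{square}]
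For $p=q=P$, a solution is given by \eqref{bubble}. Let $0<p,q\le P$ with $(p,q)\ne(P,P)$. If $pq\le\kappa^2$, Lemma~\ref{elem} excludes positive entire solutions. If $pq>\kappa^2$, we use $(N-m)/m=m/(P-\kappa)$ and \eqref{ab} to compute
\[
\beta-\frac{N-m}{m}=\frac{m\,[\,q(P-p)+\kappa(P-q)\,]}{(pq-\kappa^2)(P-\kappa)}>0.
\]
By symmetry, $\alpha>(N-m)/m$ as well, and Theorem~\ref{main} applies.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AH} W. Allegretto and Y. X. Huang, A Picone's identity for the $p$-Laplacian and applications, \emph{Nonlinear Anal.} 32 (1998).

\bibitem{ACF} C. A. Antonini, G. Ciraolo and A. Farina, Interior regularity results for inhomogeneous anisotropic quasilinear equations, \emph{Math. Ann.} 387 (2023); arXiv:2112.09087.

\bibitem{AS} S. N. Armstrong and B. Sirakov, Nonexistence of positive supersolutions of elliptic equations via the maximum principle, \emph{Comm. Partial Differential Equations} 36 (2011).

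\bibitem{ACM} C. Azizieh, Ph. Cl\'ement and E. Mitidieri, Existence and a priori estimates for positive solutions of $p$-Laplace systems, \emph{J. Differential Equations} 184 (2002).

\bibitem{BG} M.-F. Bidaut-V\'eron and H. Giacomini, A new dynamical approach of Emden-Fowler equations and systems, \emph{Adv. Differential Equations} 15 (2010); arXiv:1001.0562.

\bibitem{BP} M.-F. Bidaut-V\'eron and S. Pohozaev, Nonexistence results and estimates for some nonlinear elliptic problems, \emph{J. Anal. Math.} 84 (2001).

\bibitem{BM} J. Busca and R. Man\'asevich, A Liouville-type theorem for Lane-Emden systems, \emph{Indiana Univ. Math. J.} 51 (2002).

\bibitem{CM} A. Cianchi and V. G. Maz'ya, Second-order two-sided estimates in nonlinear elliptic problems, \emph{Arch. Ration. Mech. Anal.} 229 (2018); arXiv:1703.07446.

\bibitem{CFR} G. Ciraolo, A. Figalli and A. Roncoroni, Symmetry results for critical anisotropic $p$-Laplacian equations in convex cones, \emph{Geom. Funct. Anal.} 30 (2020).

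\bibitem{CMM} Ph. Cl\'ement, R. Man\'asevich and E. Mitidieri, Positive solutions for a quasilinear system via blow up, \emph{Comm. Partial Differential Equations} 18 (1993).

\bibitem{DM} L. D'Ambrosio and E. Mitidieri, Entire solutions of quasilinear elliptic systems on Carnot groups, arXiv:1209.5087.

\bibitem{FF} D. G. de Figueiredo and P. Felmer, A Liouville-type theorem for elliptic systems, \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} 21 (1994).

\bibitem{DiB} E. DiBenedetto, $C^{1+\alpha}$ local regularity of weak solutions of degenerate elliptic equations, \emph{Nonlinear Anal.} 7 (1983).

\bibitem{GS} B. Gidas and J. Spruck, Global and local behavior of positive solutions of nonlinear elliptic equations, \emph{Comm. Pure Appl. Math.} 34 (1981).

\bibitem{LLW} K. Li, M. Li and J. Wei, On a new region for the Lane-Emden conjecture in higher dimensions, arXiv:2510.06613.

\bibitem{LZ} H. Lu and Z. Zhang, New result on Lane-Emden conjecture with exponents in a disk, arXiv:2610.09526.

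\bibitem{OAI} OpenAI, The subcritical H\'enon-Lane-Emden conjecture, preprint, September 2026, github.com/openai/math.

\bibitem{PQS} P. Pol\'a\v cik, P. Quittner and Ph. Souplet, Singularity and decay estimates in superlinear problems via Liouville-type theorems, I, \emph{Duke Math. J.} 139 (2007).

\bibitem{SZ} J. Serrin and H. Zou, Cauchy-Liouville and universal boundedness theorems for quasilinear elliptic equations and inequalities, \emph{Acta Math.} 189 (2002).

\bibitem{Sou} Ph. Souplet, The proof of the Lane-Emden conjecture in four space dimensions, \emph{Adv. Math.} 221 (2009).

\bibitem{Rel} The Lane-Emden conjecture via the Rellich identity and De Giorgi-Stampacchia truncations, preprint, arXiv:2612.18920.

\bibitem{Tol} P. Tolksdorf, Regularity for a more general class of quasilinear elliptic equations, \emph{J. Differential Equations} 51 (1984).

\bibitem{Vaz} J. L. V\'azquez, A strong maximum principle for some quasilinear elliptic equations, \emph{Appl. Math. Optim.} 12 (1984).

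\bibitem{Zou} H. Zou, A priori estimates, existence and non-existence for quasilinear cooperative elliptic systems, \emph{Sb. Math.} 199 (2008).

\end{thebibliography}
\end{document}
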